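\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hdot}{\!\cdot\!}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\stm}[2]{\vskip 0.3cm\noindent{\sc #1:} {\it #2}\vskip 0.3cm}

\begin{document}
\title{Classification of Hirota bilinear equations of nlS type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all bilinear systems of nonlinear Schr\"odinger type that have
two-soliton solutions. There is no bound on the orders of the equations or on
the number of independent variables; we only require that the dispersion
polynomial has a nonlinear irreducible factor. The result is that the three
equations found in Hietarinta's searches, together with their reductions, are
the only ones. All of them have $N$-soliton solutions for every $N$.
\end{abstract}

\section{Is the nlS list complete?}
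In 1973 Hirota solved the nonlinear Schr\"odinger (nlS) equation by writing it
as a pair of bilinear equations \cite{Ho73}. Hietarinta later asked which other
pairs of the same shape,
\[
B(D)\,G\hdot F=0,\qquad A(D)\,F\hdot F=|G|^2,
\]
have multisoliton solutions. In this class even two solitons impose conditions
on the polynomials $A$ and $B$. His searches among polynomials of low degree
\cite{H88,H90}, summarized in \cite[Sec.~4.3]{H97}, produced three equations.
Let us write $x,y,t$ for $D_x,D_y,D_t$. After a complex linear change of
variables and a gauge transformation the equations are
\begin{align}
B&=y-x^2, & A&=a(x^4+3y^2)+xt, \tag{I}\\
B&=y-x^3, & A&=a(2x^3y+y^2)+b(x^4+2xy)+cx^2, \tag{II}\\
B&=\alpha x^3+xy+t+c, & A&=a(3\alpha^2x^4+y^2-6\alpha xt)+bx^2. \tag{III}
\end{align}
Here (I) is Mel'nikov's system \cite{Me}. The family (II) is a two-field
version of the coupled Ito and Hirota--Satsuma systems, see \cite{THW,CCFZ}.
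The family (III) contains the Davey--Stewartson equation ($\alpha=0$) and the
coupled KP equation \cite{JM,HO}.

A search says nothing about the degrees it has not reached, and to our
knowledge it has remained open whether the list continues. Recent work on this
class concerns the nonlinear forms of the known equations \cite{LZZZ}. For a
single equation of Korteweg--de~Vries type, Shi has obtained several
classifications without a degree bound, and has shown that three solitons imply
$N$ solitons when the polynomial is irreducible \cite{S1,S2}. Those results do
not cover the nlS class, where the conditions couple two unknown polynomials.

In this paper we prove that the list stops at (III). Three of our devices also
appear in \cite{S1,S2}: letting momenta collide, keeping the terms of highest
weight, and taking leading coefficients along a branch at infinity. The soliton
solutions of (I)--(III) are largely known from the papers cited above. We derive
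them in Sec.~3 in order to cover all parameter values, using residue identities
of the kind introduced by the Kyoto school \cite{JM}. The new part is Sec.~4,
which shows that there are no other equations.

\section{From solitons to polynomial identities}
\subsection{The one-soliton solution}
It is convenient to treat $H=G^*$ as an independent function and to study
\begin{equation}
B(D)\,G\hdot F=0,\qquad B(-D)\,H\hdot F=0,\qquad A(D)\,F\hdot F=GH.
\label{E:sys}
\end{equation}
The polynomials have complex coefficients, and $A\ne0$ is even with $A(0)=0$,
so that $F=1$, $G=H=0$ is a solution. The original real system is recovered
when $A$ is real, $\bar B(p)=B(-p)$, $F$ is real and $H=G^*$. The gauge
transformation $G\to e^{\theta}G$, $H\to e^{-\theta}H$, with $\theta$ linear,
translates the argument of $B$ and leaves $A$ unchanged.

Let $V$ be the hypersurface $B(p)=0$. We call an irreducible component of $V$
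{\em curved} if it is not a hyperplane, and we assume that there is at least
one. To momenta $p_i\in V$ and signs $\epsilon_i=\pm1$ we attach
\[
E_i=\exp(\epsilon_i\,p_i\cdot X+\mbox{const}),\qquad A_{ij}=2A(p_i-p_j),
\]
where $X$ is the vector of independent variables. We give $E_i$ the
{\em charge} $\epsilon_i$. Since
$P(D)e^{p\cdot X}\hdot e^{q\cdot X}=P(p-q)e^{(p+q)\cdot X}$, two exponentials
with charges $1$ and $-1$ give the one-soliton solution
\begin{equation}
F=1+E_1E_2/A_{12},\qquad G=E_1,\qquad H=E_2. \label{E:1SS}
\end{equation}
The word soliton will always refer to this envelope type. If $p_2$ moves on a
curved component and $p_1$ on any component, the tangent hyperplanes are
generically different. The differences $p_1-p_2$ are then Zariski dense, and
$A_{12}\neq0$ generically.

\subsection{Any number of solitons}
\stm{Definition}{The system (\ref{E:sys}) has {\bf $N$-soliton solutions}
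(NSS) if the following holds. Take generic $p_1,\dots,p_{2N}$ on any prescribed
components of $V$, with $\epsilon_i=1$ for $i\le N$, $\epsilon_i=-1$ for
$i>N$, and $A_{ij}\ne0$ for $i\le N<j$. Then the system is solved, identically
in the $E_i$, by polynomials
\[
F=1+\cdots,\qquad G=\sum_{i\le N}E_i+\cdots,\qquad H=\sum_{i>N}E_i+\cdots
\]
of charges $0,1,-1$ and of degree at most one in each $E_i$.}

\noindent
The natural candidate is Hirota's form $F=\tau_0$, $G=\tau_1$, $H=\tau_{-1}$,
where
\begin{equation}
\tau_d=\sum_{I}\ \prod_{i<j\in I}A_{ij}^{\epsilon_i\epsilon_j}\prod_{i\in I}E_i
\label{E:NSS}
\end{equation}
and the sum is over the index sets $I$ of total charge $d$.

To write down the conditions, take $M$ momenta and consider the ordered
partitions $(S,T)$ of their index set. Put
\[
w(S)=\prod_{i<j\in S}A_{ij},\qquad P=\sum_{i\in S}p_i-\sum_{i\in T}p_i,\qquad
\av{\Phi}_d=\sum_{|S|-|T|=d}w(S)w(T)\,\Phi .
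\]
Here $\Phi$ may be any function of the partition, and polynomials such as $A$
and $B$ are evaluated at $P$. Exchanging $S$ and $T$ changes the signs of $P$
and $d$.

Now substitute (\ref{E:NSS}) into (\ref{E:sys}) and pick out one monomial. The
exponentials that appear squared come from both factors and contribute only a
common multiplier. The other $M$ exponentials are divided between the two
factors. Let $S$ consist of the positive ones in the first factor and the
negative ones in the second, and let $T$ be the rest. Then $D$ acts as $P$, and
$|S|-|T|$ is the difference of the charges of the two factors. The phase factors
give $w(S)w(T)$ divided by the product of all $A_{ij}$ with
$\epsilon_i\neq\epsilon_j$. Thus (\ref{E:NSS}) is a solution provided that, for
all $M$,
\begin{equation}
\av{B}_1=0\quad(M\mbox{ odd}),\qquad \av{A}_0=\av{1}_2\quad(M\mbox{ even}).
\label{E:NSC}
\end{equation}

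\subsection{The two-soliton solution}
For $N=2$ the form (\ref{E:NSS}) is forced. Indeed, let $i\le2<j$ and consider
the last equation of (\ref{E:sys}). The monomials $E_iE_j$ fix the quadratic
terms of $F$. Then $E_1E_2E_j^2$ and $E_i^2E_3E_4$ fix the cubic terms of $G$
and $H$, and $E_1^2E_2E_3^2E_4$ fixes the quartic term of $F$. The values
obtained are those in (\ref{E:NSS}).

A 2SS therefore requires (\ref{E:NSC}) for $M=3$ and $M=4$. The first of these
is the {\em three-point condition}
\begin{equation}
A(p_1-p_2)B(p_1+p_2-p_3)+\mbox{cyclic permutations}=0. \label{E:3}
\end{equation}
It is symmetric, so it must hold on $V$ whenever at least one of the three
momenta lies on a curved component. The second is
\begin{equation}
\begin{split}
&\sum_{\text{3 pairings}}A(p_1+p_2-p_3-p_4)A(p_1-p_2)A(p_3-p_4)\\
&\qquad=\sum_{i<j<k}A(p_i-p_j)A(p_i-p_k)A(p_j-p_k),
\end{split}\label{E:4}
\end{equation}
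which we need only on one curved component. We can now state the result.

\stm{Theorem}{Let $A$ and $B$ be nonzero polynomials in any number of
variables. Assume that $A$ is even, $A(0)=0$, and $B$ has an irreducible factor
of degree at least two. The following are equivalent.
\begin{itemize}
\item[(a)] The system (\ref{E:sys}) has 2SS.
\item[(b)] It has NSS for every $N$.
\item[(c)] After translating the argument of $B$ and multiplying $B$ by a
constant, the pair is (I), (II) or (III). Here $x,y$ are independent linear
forms in $p$, and $t$ is an arbitrary linear form.
\end{itemize}
If $B$ is irreducible, (c) still follows when the 2SS is allowed to be a
polynomial of any degree in the exponentials, and also when it is required only
for the real system.}

\noindent
Clearly (b) implies (a). We prove that (c) implies (b) in Sec.~3, and the rest
in Sec.~4.

\section{Constructing the multisoliton solutions}
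\subsection{Two cases are enough}
The conditions (\ref{E:NSC}) are preserved by linear substitutions, by
translations of the argument of $B$, and by multiplying $A$ or $B$ by a
constant. They also pass to limits of pairs of bounded degree, provided that the
limit of $B$ is not zero. This is because each zero of the limiting $B$ is a
limit of zeros of the approximating ones.

We may therefore take $x,y,t$ independent. For $a\alpha\ne0$ the pair (III) is
equivalent to
\begin{equation}
B_0=x^3-3xy+2t,\qquad A_0=x^4+3y^2-4xt. \label{E:cKP}
\end{equation}
To see this, remove $c$ by translating $t$, remove $b$ by the substitution
$t\to t+\kappa x$ followed by a translation of $y$, and rescale. The other
members of (III) are limits. Furthermore
\[
B_0(x+K,y+K^2,t+K^3)=B_0(x,y,t)-3K(y-x^2),
\]
so (I) is obtained by letting $K\to\infty$ and rescaling, with $a=0$ as a
further limit. It remains to treat (\ref{E:cKP}) and (II), and we may take the
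momenta generic. Below, $\Res$ denotes the sum of all finite residues of a
rational function, that is, the coefficient of the power $-1$ in its expansion
at infinity.

\subsection{The coupled KP equation}
Let $\pi(k)=(k,k^2,k^3)$. The zeros of $B_0$ are $p_i=\pi(k_i)+\pi(k_i')$, and
with $2A=A_0/12$ we have
\[
A_{ij}=(k_i-k_j)(k_i-k_j')(k_i'-k_j)(k_i'-k_j').
\]
Put $\Pi_S(\lambda)=\prod_{i\in S}(\lambda-k_i)(\lambda-k_i')$ and
$R=\Pi_T/\Pi_S$. For any polynomial $f$ we claim that
\begin{equation}
\av{\Res R\,f(P-2\pi(\lambda))}_d+
\av{\Res R^{-1}f(P+2\pi(\lambda))}_{d-2}=0. \label{E:res1}
\end{equation}
In the first sum take the partition $(S'\cup\{i\},T)$ and the pole
$\lambda=k_i$. Its contribution is
\[
w(S')w(T)\,\frac{\Pi_{S'}(k_i')\,\Pi_T(k_i)}{k_i-k_i'}
\]
times a value of $f$. In the second sum the partition $(S',T\cup\{i\})$ and the
pole $\lambda=k_i'$ give the opposite contribution, with the same value of $f$.
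The same holds with $k_i$ and $k_i'$ exchanged, which proves (\ref{E:res1}).

For a partition with $|S|-|T|=d$ and $P=(x,y,t)$ we have
$R^{-1}=\lambda^{2d}\sum_n(-1)^ne_n\lambda^{-n}$, where
\[
e_0=1,\quad e_1=x,\quad e_3=\tfrac16B_0,\quad
e_4=\tfrac1{24}(x^4-6x^2y+3y^2+8xt-6P_4).
\]
Here $P_4$ is formed from fourth powers in the same way as $x,y,t$. The choice
$d=3$, $f=1$ in (\ref{E:res1}) gives $\av{B_0}_1=0$. The choice $d=2$, $f=t$
gives $\av{2e_4-xt}_0=2\av{1}_2$. The terms $x^2y$ and $P_4$ are odd under
$S\leftrightarrow T$ and drop out, and what remains of $2e_4-xt$ is
$A_0/12=2A$. This proves (\ref{E:NSC}).

\subsection{The family (II)}
Now $\pi(k)=(k,k^3)$ and $p_i=\pi(k_i)$. One finds
\[
A_{ij}=\frac{k_i-k_j}{k_i+k_j}\,(z_i-z_j),\qquad z_i=z(k_i),\quad
z(k)=6ak^6+6bk^4+2ck^2 .
\]
Define
\[
U(\lambda)=\prod_{i\in S}\frac{\lambda+k_i}{\lambda-k_i}
\prod_{i\in T}\frac{\lambda-k_i}{\lambda+k_i},\qquad
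Z(\zeta)=\frac{\prod_{i\in T}(\zeta-z_i)}{\prod_{i\in S}(\zeta-z_i)} .
\]
For any polynomials $f,g$ we have
\begin{equation}
\begin{split}
&\av{\Res \lambda^{-1}U\,g(z(\lambda))\,f(P-2\pi(\lambda))-(-1)^Mg(0)f(P)}_d\\
&\qquad=2\av{f(P)\Res gZ^{-1}}_{d-2}+2\av{f(P)\Res gZ}_{d+2}.
\end{split}\label{E:res2}
\end{equation}
The subtracted term on the left removes the pole at $\lambda=0$. The partition
$(S'\cup\{i\},T)$ and the pole $\lambda=k_i$ contribute
\[
2\,w(S')w(T)\,g(z_i)\prod_{j\in T}\frac{k_i-k_j}{k_i+k_j}\prod_{j\in S'}(z_i-z_j)
\]
times the value of $f$ for the partition $(S',T\cup\{i\})$. This is exactly the
contribution of the latter partition and of the pole $\zeta=z_i$ to the first
term on the right. The poles $\lambda=-k_i$, $i\in T$, match the second term in
the same way.

At infinity $Z\sim\zeta^{|T|-|S|}$ and $U=\sum u_n\lambda^{-n}$, with
\[
u_0=1,\quad u_2=2x^2,\quad u_3=\tfrac23(2x^3+y),\quad u_4=\tfrac23(x^4+2xy).
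\]
Three special cases of (\ref{E:res2}) are
\[
\begin{array}{ll}
d=1,\ g=1,\ f=y: & \av{4y-2u_3}_1=0,\\[2pt]
d=0,\ g=1,\ f=y^2: & \av{u_6}_0=\av{yu_3}_0,\\[2pt]
d=0,\ g=\zeta,\ f=1: & \av{6au_6+6bu_4+2cu_2}_0=4\av{1}_2 .
\end{array}
\]
The first says that $\av{y-x^3}_1=0$. Substituting the second into the third
gives $\av{A}_0=\av{1}_2$. Thus (c) implies (b).

\section{Searching without a degree bound}
We now assume that (\ref{E:sys}) has 2SS. The plan is to turn (\ref{E:3}) into
a differential condition, to solve it for two variables, and then to use plane
sections. We write $Q$ for the quadratic part of $A$, and $A^{(m)}$ for its
homogeneous part of degree $m$.

\subsection{Colliding momenta}
Let us first show that $Q\ne0$. Suppose that $A^{(m)}$ is the lowest nonzero
part of $A$. A curved component has infinitely many tangent hyperplanes, so it
contains an analytic arc $p(h)$ with $A^{(m)}(p'(0))\ne0$. Substitute
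$p(0),p(h),p(2h),p(3h)$ into (\ref{E:4}). The terms of order $h^{3m}$ give
\[
4^m+8^m=2\,(2^m+6^m).
\]
For $m\ge4$ the left side is larger, so $m=2$. This is our only use of
(\ref{E:4}).

Next take an arc in $V$ with $p(0)=p$ and $p'(0)=v$, and apply (\ref{E:3}) to
$p(h/2)$, $p(-h/2)$ and a point $q\in V$. The terms of order $h^2$ give
\begin{equation}
Q(v)\,B(2p-q)=A_v(q-p)\,B_v(q)-A(q-p)\,B_{vv}(q), \label{E:D}
\end{equation}
where a subscript $v$ denotes the derivative along the constant vector $v$. This
holds whenever $p$ or $q$ lies on a curved component.

For two variables we can let $q$ approach $p$ as well. Let $y=\phi(x)$ be an arc
with $\phi''\neq0$, and write $B=W\,(y-\phi(x))^\mu$ near a generic point $p$ of
it, with $W(p)\ne0$. Take $v=(1,\phi')$, and let $q$ be the point of the arc
whose abscissa is larger by $h$. We do not assume $Q\neq0$ here, and $A^{(m)}$
is again the lowest part of $A$. The leading terms of the two sides of
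(\ref{E:D}), divided by $W(p)$, are
\[
\begin{array}{lll}
\mu=1: & -Q(v)\phi''h^2, & -(m-1)A^{(m)}(v)\phi''h^m,\\[2pt]
\mu=2: & Q(v)\phi''^2h^4, & -2A^{(m)}(v)\phi''^2h^{m+2}.
\end{array}
\]
For $\mu=1$ this forces $m=2$, and for $\mu=2$ it is impossible. For $\mu\ge3$
the right side of (\ref{E:D}) vanishes, so $Q=0$. We have shown:

\stm{Lemma 1}{Let $A\neq0$ be an even polynomial in two variables with $A(0)=0$.
Suppose that (\ref{E:D}) holds on an arc that is not straight, and that $B$
vanishes to order $\mu\ge1$ on it. If $\mu\le2$ or $Q\ne0$, then $\mu=1$ and
$Q\ne0$.}

\noindent
In Secs.~4.2--4.4 we use only (\ref{E:3}) and $Q\neq0$.

\subsection{Two variables: the branches at infinity}
By Lemma 1 the curved components are simple factors of $B$. Take a branch at
infinity of one of them. Choose linear coordinates in which the branch is
$p(y)=(\psi(y),y)$, where $\psi=o(y)$ is a Puiseux series. Write
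\[
B=\beta(x)y^n+\cdots,\qquad A=f(x)y^j+\cdots,\qquad Q=ay^2+bxy+cx^2,
\]
where the dots are lower powers of $y$. Our aim is to show that $n=1$.

\medskip\noindent{\em The bound $n\le2$.}
For a nonzero polynomial $C$ and a constant $\kappa\ne0$, expand
\[
C(\kappa p(y)+u)=y^\rho\,(C_0(u)+o(1)),
\]
where $C_0$ is a nonzero polynomial. Differentiating the expansion with respect
to $y$ and using $\psi'\to0$, we see that $C_0$ depends only on the first
coordinate of $u$ (cf.\ \cite[Lemma 2.8]{S2}). In particular, for
$q=(\xi,\eta)$ with $\xi$ generic,
\[
A(q-p(y))\sim y^\rho f_A(\xi),\qquad B(2p(y)-q)\sim y^\sigma f_B(\xi).
\]
Now apply (\ref{E:3}) to $p(y+\lambda)$, $p(y)$ and $q\in V$. The difference
$\delta=p(y+\lambda)-p(y)$ tends to $(0,\lambda)$. Dividing by $y^\rho$ we obtain
\[
f_A(\xi)\,[B(\xi,\eta+\lambda)+B(\xi,\eta-\lambda)]
=-f_B(\xi)\lim_{y\to\infty}y^{\sigma-\rho}A(\delta).
\]
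The right side does not depend on $\eta$. Hence each even derivative of the
polynomial $B(\xi,\cdot)$ takes the same value at all of its roots.

Suppose that $n\ge3$. One root $\eta_1$ is simple, so there is another root
$\eta_2\neq\eta_1$. If $n$ is odd, the derivative of order $n-1$ has degree one,
which is a contradiction. If $n$ is even, the derivative of order $n-2$ is a
quadratic that is symmetric about the mean of the roots. There is then no third
root, and $\eta_1+\eta_2=2(\eta_1+(n-1)\eta_2)/n$. This gives $\eta_1=\eta_2$,
again a contradiction. Thus $n\le2$.

\medskip\noindent{\em The case $n=2$ with $\psi$ bounded.}
After a translation $\psi\to0$, and then $y\psi'\to0$. Use (\ref{E:D}) with
$p=p(y)$, $v=(\psi',1)$ and a fixed generic $q=(\xi,\eta)$ on the curve. Since
$A_v(q-p)=O(y^{j-1})$ and $B_{vv}(q)\to2\beta(\xi)$, we get
\[
4y^2Q(v)\,\beta(-\xi)\sim-2f(\xi)\beta(\xi)(-y)^j,\qquad
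Q(v)=a+b\psi'+c\psi'^2 .
\]
If $a=0$, then $y^2Q(v)=o(y)$ and so $j=0$. But then $b=0$ and
$y^2Q(v)=c(y\psi')^2\to0$, a contradiction. If $a\ne0$, then $j=2$, $f(0)=a$
and $2a\beta(-\xi)=-f(\xi)\beta(\xi)$. The lowest power of $\xi$ shows that this
is impossible.

\medskip\noindent{\em Terms of highest weight.}
Before treating unbounded $\psi$ we make a general observation. Suppose that $V$
has a branch $y\sim c_1x^r$ with $r>1$ and $c_1\ne0$. Give $x$ weight $1$ and
$y$ weight $r$, and let $\hat A,\hat B$ be the parts of highest weight. Rescale
$(x,y)\to(\tau x,\tau^ry)$, divide $A$ and $B$ by their leading powers of
$\tau$, and let $\tau\to\infty$. We find that $\hat A,\hat B$ satisfy
(\ref{E:D}) on the curve $y=c_1x^r$. As $n\le2$, Lemma 1 applies to this pair
and shows that $\hat A$ contains a quadratic term. Therefore
\begin{equation}
\mbox{the weight $m$ of $\hat A$ is }\ 2,\ \ r+1\ \mbox{ or }\ 2r. \label{E:m}
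\end{equation}

\medskip\noindent{\em The case $n=2$ with $\psi$ unbounded.}
Write $B=\beta(x)(y-y_1(x))(y-y_2(x))$ and $s=\deg\beta$. Label the roots so
that
\[
y_1\sim c_1x^r,\qquad y_2=c_2x^r+o(x^r),\qquad r>1,\quad c_1\ne0 .
\]
The root $y_1$ belongs to a curved component, so $\Delta=y_1-y_2\not\equiv0$. By
(\ref{E:m}), $A$ is the sum of $ay^2$ and terms at most linear in $y$. Since $A$
is even, $A(0,y)=ay^2$ and $A_x(0,y)=by$.

We use (\ref{E:D}) for two points on the same vertical line, $p=(x,y_1)$ and
$q=(x,y_2)$, with $v=(1,y_1')$. The quantities needed are
\[
\begin{gathered}
B(2p-q)=2\beta\Delta^2,\quad B_v(q)=-\beta\Delta\Delta',\quad
B_{vv}(q)=\beta\Delta y_2''-2\beta'\Delta\Delta',\\
A(q-p)=a\Delta^2,\qquad A_v(q-p)=-\Delta\,(b+2ay_1').
\end{gathered}
\]
After division by $\beta\Delta^2$ the result is
\begin{equation}
2a\,y_1'y_2'+b\,(y_1+y_2)'+2c=-a\Delta y_2''+2a\Delta\Delta'\beta'/\beta .
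\label{E:chord}
\end{equation}
The same relation holds with $y_1$ and $y_2$ exchanged. Subtracting the two
gives $a(y_1+y_2)''=0$.

If $a\ne0$, it follows that $c_2=-c_1$. The terms of order $x^{2r-2}$ in
(\ref{E:chord}) then give $-2r^2=2r(r-1)+8rs$, which is false.

If $a=0$, then (\ref{E:chord}) and $Q\ne0$ show that $b\ne0$ and that $y_1+y_2$
has degree at most one. Again $c_2=-c_1$, and up to a constant factor in $B$
\[
\hat B=x^s(y^2-c_1^2x^{2r}),\qquad \hat A=bxy+b'x^{r+1}.
\]
In particular $2r$ is an integer, so $r\ge3/2$. Use (\ref{E:D}) for this pair
with $p=(1,\gamma)$, $\gamma=\pm c_1$, $v=(1,r\gamma)$ and $q\to0$. The left
side is $2^sbr\gamma^3(4-4^r)\neq0$. The right side vanishes if $s\ge1$, and
equals $-2r^2\gamma^2(b\gamma+b')$ if $s=0$. As both signs of $\gamma$ are
allowed, we get $4^r-4=2r$. This has no solution with $r\ge3/2$.

To summarize:

\stm{Lemma 2}{For two variables, $B$ has degree one along every asymptotic
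direction of a curved component.}

\subsection{Two variables: the graphs}
We now have $B=\beta(x)(y-\phi(x))$, where $\phi$ is rational and
$\phi''\not\equiv0$. If $\phi=O(x)$ at infinity, an affine change of $y$ makes
$\phi\to0$. Then Lemma 2 shows that $B$ has degree one in $x$ as well, and we
can normalize it to $xy-1$.

Otherwise we may assume that $\phi\sim x^r$ with an integer $r\ge2$, and that
$\hat B=x^s(y-x^r)$, where $s=\deg\beta$. The quadratic part of $\hat A$ is a
single monomial, so its value $\kappa$ at $v=(1,r)$ is not zero. Put
\[
g(k)=\hat A(k-1,k^r-1)=g_0+g_1k+\cdots .
\]
Since $\hat A$ is even and has weight $m$, we have $g(k)=k^mg(1/k)$. For
$p=(1,1)$ and $q=(k,k^r)$, homogeneity also gives $\hat A_v(q-p)=kg'-mg$. Thus
(\ref{E:D}) becomes
\begin{equation}
\begin{split}
\kappa(2-k)^s\big(2-k^r-(2-k)^r\big)&=rk^s(1-k^{r-1})(kg'-mg)\\
&\quad+rg\big[(r-1)k^{s+r-2}-2sk^{s-1}(1-k^{r-1})\big].
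\end{split}\label{E:ode}
\end{equation}
The left side is not zero at $k=0$, so $s\le1$. If $m=2$, then
$\hat A=\kappa x^2$ and $g_0=\kappa$. If $m>2$, the coefficient of
$k^{m+s+r-2}$ in (\ref{E:ode}) gives
\begin{equation}
g_1=-(r-1+2s)\,g_0 . \label{E:g1}
\end{equation}

Let $s=0$ and $r\ge4$. The constant and linear terms of (\ref{E:ode}) are
\[
\kappa(2^r-2)=rm\,g_0,\qquad \kappa\,2^{r-1}=(1-m)\,g_1 .
\]
For $m=2$ the first of these reads $2^r-2=2r$, which is false. For $m>2$ they
combine with (\ref{E:g1}) into
\[
2^{r-2}\,rm=(r-1)(m-1)(2^{r-1}-1).
\]
Both for $m=r+1$ and for $m=2r$ this implies that $2^{r-2}$ divides $r-1$, which
is also false. Hence $r\le3$.

Let $s=1$. The constant term of (\ref{E:ode}) is
\begin{equation}
\kappa(2^r-2)=r\,g_0 . \label{E:s1}
\end{equation}
For $r\ge3$ this excludes $m=2$, and the linear term is
\[
\kappa(r2^r+2^r-2)=-rm\,g_0-2r\,g_1 .
\]
Together with (\ref{E:g1}) and (\ref{E:s1}) this gives
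$r2^r=(2^r-2)(2r+1-m)$, which is impossible because $m\ge r+1$. Hence $r=2$.

After an affine change of coordinates only four types of $B$ are left. We claim
that the corresponding $A$ are as follows:
\begin{equation}
\begin{array}{l|l}
B & A\mbox{ is a linear combination of}\\ \hline
y-x^2 & x^2,\quad xy,\quad x^4+3y^2\\
y-x^3 & x^2,\quad x^4+2xy,\quad 2x^3y+y^2\\
xy-1 & x^2,\quad y^2\\
xy-x^3-c & x^2,\quad 3x^4+y^2
\end{array}\label{E:tab}
\end{equation}
All entries are special cases of (I)--(III), so they satisfy (\ref{E:D}) by
Sec.~3. For a fixed $B$ the condition (\ref{E:D}) on the curved component is
linear in $A$, and by Lemma 1 a solution is determined by its quadratic part.
This proves the first two rows. For the last two rows we only have to exclude a
solution with $Q=xy$.

In the last row such a solution would have $m=3$ and $\hat A=xy$. Then $g_0=1$
and $\kappa=2$, contrary to (\ref{E:s1}). In the third row take $p=(1/y,y)$,
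$v=(-y^{-2},1)$ and a generic $q=(\xi,1/\xi)$, and let $y\to\infty$. The left
side of (\ref{E:D}) tends to zero. The right side is asymptotic to
$j\xi f(\xi)(-y)^{j-1}$ with $j\ge1$, a contradiction.

\subsection{Any number of variables}
Restrict $B$ to a generic affine plane, and $A$ to the parallel plane through
the origin. (For two variables this is the whole space.) The degrees do not
change, $Q$ remains nonzero, and by Bertini's theorem a curved component cuts
the plane in a curved component. The condition (\ref{E:3}) is inherited, so the
restricted pair occurs in (\ref{E:tab}). In particular $\deg A\le4$, and $\deg B$
is $2$ or $3$.

We will repeatedly use the fact that a rational function which is constant on
each generic plane through the origin is constant. Let $B^{(2)}$ be the
quadratic part of $B$, and denote a quadratic form and its symmetric bilinear
form by the same letter.

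\medskip\noindent{\em $B$ is quadratic and $B^{(2)}$ has rank one.}
We can write $B=y-x^2$ with $x,y$ independent, and the first row of
(\ref{E:tab}) applies. The ratio $a=A^{(4)}/x^4$ is constant. The remainder
$A-a(x^4+3y^2)$ is a quadratic form that vanishes for $x=0$, so it equals $xt$
for some linear form $t$. This is (I).

\medskip\noindent{\em $B$ is quadratic and $B^{(2)}$ has rank at least two.}
The third row applies, so $A=Q$, and for all vectors $u,w$
\begin{equation}
Q(u)B^{(2)}(w)+Q(w)B^{(2)}(u)=2Q(u,w)B^{(2)}(u,w). \label{E:apol}
\end{equation}
Indeed, this is immediate for $Q=ay^2+bx^2$ and $B^{(2)}=xy$, and it extends
from generic pairs to all pairs by continuity.

If the rank is at least three, each $u$ with $B^{(2)}(u)=1$ belongs to a triple
that is orthonormal for $B^{(2)}$. By (\ref{E:apol}) the three values of $Q$ on
this triple have pairwise sums zero. Thus $Q(u)=0$, and so $Q=0$, a
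contradiction.

Hence $B^{(2)}=xy$. Let $u$ and $w$ be any vectors on which $(x,y)$ takes the
values $(1,0)$ and $(0,1)$. Then (\ref{E:apol}) says that $Q(u,w)=0$. We may add
to $u$ and to $w$ arbitrary vectors with $x=y=0$, and therefore all such vectors
lie in the kernel of $Q$. It follows that $Q=ay^2+bx^2$, which is (III) with
$\alpha=0$.

\medskip\noindent{\em $B$ is cubic.}
The cubic part of $B$ is a cube on every generic plane, so it can be written as
$-x^3$. Both cubics in (\ref{E:tab}) have degree at most one in the direction
$x=0$, so $B^{(2)}$ is divisible by $x$. Thus
\[
B=xy-x^3+t+c
\]
with linear forms $y$ and $t$.

If $y$ is independent of $x$, the sections belong to the last row of
(\ref{E:tab}), where the space of solutions is two-dimensional. By Sec.~3 it is
spanned by the restrictions of $3x^4+y^2+6xt$ and $x^2$. The coefficient of the
first is $A^{(4)}/(3x^4)$ and hence does not depend on the plane. The same then
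follows for the coefficient of the second. This is (III).

If $y$ is a multiple of $x$, we can translate and rename the variables so that
$B=y-x^3$ with $x,y$ independent. The second row of (\ref{E:tab}) gives
$A^{(4)}=x^3\ell$ for a linear form $\ell$. With $u,w$ as above, it also gives
\[
\ell(w)=2Q(w),\qquad \ell(u)=Q(u,w).
\]
Let $z$ be a vector with $x=y=0$. Adding multiples of $z$ to $w$ in the first
relation gives $Q(z)=0$ and $\ell(z)=4Q(w,z)$. Adding $z$ to $u$ or to $w$ in the
second gives $\ell(z)=Q(w,z)$ and $Q(u,z)=0$. All these quantities therefore
vanish, and $A$ depends only on $x$ and $y$. This is (II), and we have proved
that (a) implies (c).

\subsection{More general solutions, and the real system}
It remains to prove the last sentence of the theorem, so let $B$ be irreducible.
Lemma 1, applied on a generic plane, now shows that $Q\ne0$ follows from
(\ref{E:3}). Thus (\ref{E:3}) alone implies (c).

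Suppose that for almost all momenta there is a 2SS in which $F,G,H$ are
polynomials of arbitrary degree, with the same charges and first terms as before.
Put $E_4=0$, and represent $E_1^{\nu_1}E_2^{\nu_2}E_3^{-\nu_3}$ by
$\nu\in\mathbb Z^3$. Its charge is $\sum\nu_i$ and its momentum is
$\nu\cdot p=\sum\nu_ip_i$. If two of the $\nu_i$ are nonzero, these momenta form
a Zariski dense set. We may therefore assume that $A(\nu\cdot p)\ne0$ for all
$\nu\neq0$ of charge zero, and that for charge one $B(\nu\cdot p)=0$ only when
$\nu$ is a unit vector ${\bf e}_i$.

The function $F$ contains $1$, $E_1E_3$ and $E_2E_3$, so it has a Newton polygon
in the plane of charge zero. Take an edge from $\nu$ to $\nu'$, and let $\omega$
be the primitive lattice vector in this direction. Let
$\tilde F,\tilde G,\tilde H$ be the leading parts with respect to the outer
normal of the edge. They satisfy the first two equations of (\ref{E:sys}). If
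the second term of $\tilde F$ is at $\nu+l\omega$, then
$A(D)\tilde F\hdot\tilde F$ begins with a nonzero term at $2\nu+l\omega$. Hence
the third equation holds for the leading parts as well.

The first two equations show that $\tilde G$ begins at some $\nu+{\bf e}_i$ and
$\tilde H$ at some $\nu-{\bf e}_j$. The third then gives $l=1$ and
$\omega={\bf e}_i-{\bf e}_j$. By our choice of momenta all later coefficients
are determined recursively. The leading parts are therefore a monomial times a
one-soliton solution (\ref{E:1SS}). In particular $\nu'=\nu+{\bf e}_i-{\bf e}_j$,
the function $G$ contains the exponent $\nu+{\bf e}_i$, and $H$ contains
$\nu'-{\bf e}_i$.

If $F$ had degree two or more in some $E_i$, the coordinate $\nu_i$ would
increase along two consecutive edges. For their common vertex $\nu$, the
exponent $\nu+{\bf e}_i$ would occur in $G$ and $\nu-{\bf e}_i$ in $H$. Then
$2\nu$ would lie in the Newton polygon of $GH=A(D)F\hdot F$. That polygon is
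contained in twice the polygon of $F$, so $2\nu$ would be one of its vertices.
But the coefficient at $2\nu$ is a multiple of $A(0)=0$, a contradiction.

Thus $F=1+E_1E_3/A_{13}+E_2E_3/A_{23}$, and
\[
GH=E_3\Big(E_1+E_2+\frac{A_{12}}{A_{13}A_{23}}E_1E_2E_3\Big).
\]
The bracket is irreducible, so it equals $G$, and $H=E_3$. The first equation of
(\ref{E:sys}) now gives (\ref{E:3}).

For the real system the momenta are restricted by $p_3=-\bar p_1$ and
$p_4=-\bar p_2$. At smooth points of $V$ the triples $(p_1,p_2,-\bar p_1)$ form
a real submanifold whose complexified tangent space is that of the irreducible
variety $V^3$. A polynomial identity that holds for almost all of these triples
therefore holds on $V^3$. The argument above again gives (\ref{E:3}), and the
theorem is proved.

\medskip
We conclude that, under the assumptions of the theorem, an nlS-type system with
2SS has $\deg B\le3$, $\deg A\le4$ and at most three essential variables. We have
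not treated the degenerate case in which $B$ is a product of linear factors, and
for reducible $B$ the theorem refers to the complex system (\ref{E:sys}).
Solitons with $G=H=0$ were not needed for the classification, and we have not
studied their collisions with envelope solitons. The mKdV and sine-Gordon lists
of \cite{H97} come from different conditions, and our proof does not apply to
them as it stands.

\end{document}
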